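\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oX}{\overline{X}}
\newcommand{\od}{\overline{d}}
\newcommand{\ophi}{\overline{\phi}}

\begin{document}
\title{Covering $\mathbb{R}$-trees from the four-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berestovski\u\i\ and Plaut that every
length space is the metric quotient, under a free isometric action, of a
unique $\R$-tree to which rectifiable paths lift uniquely and with the same
length. Instead of reducing paths to a normal form, we put a pseudometric on
all rectifiable paths from a basepoint and check the four-point condition
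directly. The topological input is one application of the Poincar\'e--Miranda
theorem in the square. Unique lifting, and the normal form itself, then follow
because loops in an $\R$-tree contract in their own images.

MSC Classification: 53C23; 55Q05, 54F50
\end{abstract}

\keywords{length space, R-tree, path lifting, thin homotopy, four-point condition}
\maketitle

\section{Introduction and Main Results}

In this paper we give a new proof of the main theorem of Berestovski\u\i\ and
Plaut in \cite{BP}, which supplies every length space with a generalized
universal cover. As in that paper, length spaces have more than one point, and
$L(c)$ is the length of a path $c$. A map $f:Z\to X$ of length spaces is a
\textit{URL-map} (for ``unique rectifiable lifting'') if the following hold.
(I) Every rectifiable path $\gamma$ in $Z$ satisfies
$L(f\circ\gamma)=L(\gamma)$. (II) For every $z\in Z$, every rectifiable path
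in $X$ starting at $f(z)$ has exactly one continuous lift starting at $z$, and
this lift is rectifiable. Such a map is $1$-Lipschitz by (I) and surjective by
(II).

Fix a basepoint $\ast\in X$. Let $\lambda(X)$ be the set of rectifiable loops
at $\ast$, and let $\eta(X)$ consist of those that are null-homotopic in their
own images. The quotient $\Lambda(X):=\lambda(X)/\eta(X)$ is formed by
identifying $a$ with $b$ when $ab^{-1}\in\eta(X)$. The proof will show that
this is an equivalence relation and that concatenation makes $\Lambda(X)$ a
group.

\begin{theorem}[Berestovski\u\i--Plaut]\label{main}
Let $X$ be a length space. There are an $\R$-tree $\oX$ and a URL-map
$\ophi:\oX\to X$, unique up to an isometry commuting with the maps to $X$.
They have the following properties.
\begin{enumerate}
\item Completeness of $\oX$ is equivalent to completeness of $X$.
\item For every URL-map $f:Z\to X$ and all $o\in\oX$, $z\in Z$ with
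$\ophi(o)=f(z)$, exactly one URL-map $\overline f:\oX\to Z$ satisfies
$f\circ\overline f=\ophi$ and $\overline f(o)=z$.
\item There is a free isometric action of $\Lambda(X)$ on $\oX$ for which
$\ophi$ is the metric quotient map. That is, the orbits are the fibers of
$\ophi$, and the Hausdorff distance between the fibers over $x$ and $y$ is
$d(x,y)$.
\end{enumerate}
\end{theorem}

In \cite{BP} the points of $\oX$ are paths without backtracking. The
construction rests on the theorem that every homotopy class of paths in a
one-dimensional space has an essentially unique representative of this kind.
That theorem is proved there using the uniform universal covering of
\cite{BPU} and the theory of dendrites. The later version \cite{BP2}, which
has the simplest proof of Theorem \ref{main} that we know of, quotes it from
Curtis and Fort (\cite{CF}). Both versions use dimension theory to apply it to
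rectifiable paths. For paths of bounded variation in Euclidean space, Hambly
and Lyons obtained unique reduced representatives by means of the signature
(\cite{HL}). There is a real difficulty here: Brazas, Conner, Fabel and Kent
showed that for arbitrary continuous paths, insertion and deletion of
backtracking generates the whole relation of homotopy (\cite{BCFK}).

Our proof reduces no paths. We measure a path by chords at a scale $\delta$,
minimize over homotopies whose images have zero area, and let $\delta\to0$.
A square of zero area can be crossed in one of its two directions at almost no
cost (Lemma \ref{cross}), and cutting a quadrilateral along the crossing gives
the four-point condition (Theorem \ref{tree}). The rest is formal. No
dimension theory, continuum theory, inverse limits or maximality arguments are
needed, and the normal form for rectifiable paths comes out at the end
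(Corollary \ref{normal}). The standard facts about $\R$-trees that we use are
proved in a short appendix.

Several ingredients are borrowed. The proof of Lemma \ref{cross} is
Besicovitch's argument for his length-area inequality (\cite{Be}); Kinneberg
has proved quantitative inequalities of this type for continuous images of
cubes (\cite{Ki}). Sums of chords at a scale tending to zero are used in
Petrunin's pull-back metric (\cite{Pet}). Thin homotopies come from the study
of holonomy (\cite{Ba}). Minimizing length over a homotopy class is the
classical way to metrize a universal cover, and Perry uses it, with Lipschitz
homotopies, to get unique lifting over purely $2$-unrectifiable spaces
(\cite{Per}). The principle that maps without area factor through trees
appears in work of Wenger and Young (\cite{WY}), Z\"ust (\cite{Z}), and
Esmayli and Haj\l asz (\cite{EH}), and Teixeira applies it to Lipschitz thin
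homotopies (\cite{Te}). We do not use these factorization theorems.
Propositions \ref{complete} and \ref{univ}, which are formal consequences of
unique lifting, follow the corresponding arguments in \cite{BP}.

\section{The covering $\R$-tree}

An $\R$-tree is a geodesic space that is $0$-hyperbolic, that is, satisfies
the \textit{four-point condition}
\begin{equation}\label{four}
d(x_1,x_3)+d(x_2,x_4)\le
\max\{d(x_1,x_2)+d(x_3,x_4),\ d(x_2,x_3)+d(x_4,x_1)\}.
\end{equation}
Geodesics are parameterized by arclength from time $0$, and all homotopies of
paths fix the endpoints. The next lemma is well known (see \cite{Ch},
\cite{Ev}, or the Appendix).

\begin{lemma}\label{std}
A path connected metric space satisfying \eqref{four} is an $\R$-tree. In an
$\R$-tree:
\begin{enumerate}
\item[(a)] Any two points are joined by a unique geodesic, and it lies in the
image of every path joining them.
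\item[(b)] The geodesics from $o$ to $x$ and to $y$ agree precisely until the
time $(x|y):=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$.
\item[(c)] Every loop is null-homotopic in its own image.
\end{enumerate}
\end{lemma}

Let $Q:=[0,1]^2$. We will use the Poincar\'e--Miranda theorem (see \cite{Ku}):
\textit{if $u,v:Q\to\R$ are continuous, $u\le0$ on the left side, $u\ge0$ on
the right side, $v\le0$ on the bottom and $v\ge0$ on the top, then $u$ and $v$
have a common zero.}

We write $cc'$ for the concatenation of paths and $c^{-1}$ for the reverse of
$c$, rescaling parameter intervals when necessary. A subset of a metric space
has \textit{zero area} if it has countable covers $\{E_i\}$ with
$\sum(\operatorname{diam}E_i)^2$ arbitrarily small. This property passes to
subsets, finite unions and Lipschitz images, and it fails for a square in the
plane. A continuous map into $X$ is \textit{thin} if its image has zero area.
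A rectifiable path $c$ is thin, because it can be cut into $n$ pieces of
diameter at most $L(c)/n$. For thin paths, write $c\sim c'$ if there is a thin
homotopy between them. This is an equivalence relation compatible with
concatenation. Its classes form a groupoid, since the usual homotopies for
associativity, units and inverses stay in the images of the paths involved.

For $\delta>0$ and any path $c$ in $X$, rectifiable or not, put
\[
L_\delta(c):=\inf\sum_{i=1}^n d(c(t_{i-1}),c(t_i)),
\]
where the infimum is over the partitions $t_0\le\dots\le t_n$ of the domain
for which every $c([t_{i-1},t_i])$ has diameter less than $\delta$. Such
partitions exist by uniform continuity. The number $L_\delta(c)$ is unchanged
by reversing $c$, and can only grow as $\delta$ decreases. It is at most
$L(c)$. It is at least the distance between the endpoints of $c$, with
equality if the image of $c$ has diameter less than $\delta$. Finally,
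\begin{equation}\label{add}
L_\delta(cc')\le L_\delta(c)+L_\delta(c')\le L_\delta(cc')+2\delta,
\end{equation}
because partitions can be joined, and inserting a point into a partition
replaces one term by two terms less than $\delta$.

\begin{definition}\label{def}
Let $P$ be the set of rectifiable paths in $X$ starting at $\ast$. For
$a,b\in P$ put
\[
d_\delta(a,b):=\inf\{L_\delta(c):c\sim a^{-1}b\},\qquad
\od(a,b):=\lim_{\delta\to0}d_\delta(a,b).
\]
Let $\oX$ be the metric space obtained from $(P,\od)$ by identifying paths at
distance $0$. We write $[a]$ for the point determined by $a$, and $\ophi([a])$
for the endpoint of $a$.
\end{definition}

This makes sense. Each $d_\delta$ is a pseudometric by the groupoid laws and
\eqref{add}, and the limit is monotone. If $a$ and $b$ end at $x$ and $y$,
then
\begin{equation}\label{bounds}
d(x,y)\le\od(a,b)\le L(c)\qquad\text{for every }c\sim a^{-1}b.
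\end{equation}
So $\od$ is a finite pseudometric, $\ophi$ is well defined and $1$-Lipschitz,
and $a\sim b$ implies $[a]=[b]$.

If $c:[0,1]\to X$ is rectifiable and starts at $\ophi([a])$, define
\begin{equation}\label{lift}
\overline c(t):=[a\,c|_{[0,t]}].
\end{equation}
By \eqref{bounds}, $\od(\overline c(s),\overline c(t))\le L(c|_{[s,t]})$ for
$s\le t$. Hence $\overline c$ is a continuous lift of $c$ from $[a]$ to $[ac]$
with $L(\overline c)\le L(c)$, and equality holds because $\ophi$ is
$1$-Lipschitz. In particular each $a\in P$ has a lift $\overline a$ that joins
the class of the constant path, also denoted by $\ast$, to $[a]$. Thus $\oX$
is path connected.

\begin{lemma}\label{cross}
If $H:Q\to X$ is thin and $\delta>0$, then some path $\sigma$ in $Q$ joining
two opposite sides satisfies $L_\delta(H\circ\sigma)<\delta$.
\end{lemma}

\begin{proof}
Let $u(z)$ be the infimum of $L_\delta(H\circ\sigma)$ over all paths $\sigma$
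in $Q$ from the left side to $z$. Define $v(z)$ in the same way using the
bottom side, and put $F:=(u,v)$. Divide $Q$ into finitely many closed squares
$S$ with $\operatorname{diam}H(S)<\delta$. If $z$ and $w$ lie in the same $S$,
appending the segment between them to $\sigma$ shows that
\[
|u(z)-u(w)|\le d(H(z),H(w)),\qquad |v(z)-v(w)|\le d(H(z),H(w)).
\]
So on each $S$ the map $F$ is $H$ followed by a Lipschitz map $H(S)\to\R^2$.
Therefore $F$ is continuous and $F(Q)$ has zero area.

Now $u=0$ on the left side and $v=0$ on the bottom. If the lemma failed, we
would have $u\ge\delta$ on the right side and $v\ge\delta$ on the top. The
Poincar\'e--Miranda theorem, applied to $F-p$ for each $p\in[0,\delta]^2$,
would then give $F(Q)\supset[0,\delta]^2$, a contradiction.
\end{proof}

\begin{theorem}\label{tree}
$\oX$ is an $\R$-tree.
\end{theorem}

\begin{proof}
By Lemma \ref{std} it suffices to check \eqref{four}. Let $a_1,\dots,a_4\in P$,
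with indices modulo $4$, and let $\delta>0$. Choose $c_i\sim a_i^{-1}a_{i+1}$
with $L_\delta(c_i)<d_\delta(a_i,a_{i+1})+\delta$. The loop $c_1c_2c_3c_4$ has
a thin null-homotopy, so there is a thin map $H:Q\to X$ whose restrictions to
the four sides, in cyclic order, are $c_1,\dots,c_4$. Take $\sigma$ from Lemma
\ref{cross} and put $k:=H\circ\sigma$.

Suppose that $\sigma$ runs from the first side to the third. Its endpoints cut
these sides, giving $c_1=c_1'c_1''$ and $c_3=c_3'c_3''$. Paths in $Q$ with the
same endpoints are homotopic, and $H$ is thin, so
\[
a_1^{-1}a_3\sim c_1c_2\sim c_1'\,k\,(c_3')^{-1},\qquad
a_2^{-1}a_4\sim c_2c_3\sim (c_1'')^{-1}\,k\,c_3''.
\]
Together the two paths on the right use each piece of $c_1$ and $c_3$ once,
and $k$ twice. By \eqref{add},
\begin{align*}
d_\delta(a_1,a_3)+d_\delta(a_2,a_4)
&\le L_\delta(c_1)+L_\delta(c_3)+4\delta+2L_\delta(k)\\
&\le d_\delta(a_1,a_2)+d_\delta(a_3,a_4)+8\delta.
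\end{align*}
If $\sigma$ joins the other two sides, shifting the indices bounds the same
sum by $d_\delta(a_2,a_3)+d_\delta(a_4,a_1)+8\delta$. So $d_\delta$ satisfies
\eqref{four} up to an error of $8\delta$. Let $\delta\to0$.
\end{proof}

\begin{proposition}\label{url}
The map $\ophi$ is a URL-map. For $a,b\in P$ with the same endpoint, the
conditions $[a]=[b]$, $ab^{-1}\in\eta(X)$ and $a\sim b$ are equivalent.
\end{proposition}

\begin{proof}
By Theorem \ref{tree} and Lemma \ref{std}(c), the projection to $X$ of any
loop in $\oX$ is null-homotopic in its own image. If $[a]=[b]$, we apply this
to $\overline a\,\overline b^{\,-1}$ and get $ab^{-1}\in\eta(X)$. This in turn
implies $a\sim b$, because $ab^{-1}$ is thin. We already know that $a\sim b$
implies $[a]=[b]$.

Next let $\gamma$ be any continuous lift of a rectifiable path $c$, say from
$[a]$ to $[b]$. The loop $\overline a\,\gamma\,\overline b^{\,-1}$ projects to
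$acb^{-1}$, so $acb^{-1}\in\eta(X)$ and $[b]=[ac]$. Applying this to the
initial segments of $\gamma$ shows that $\gamma$ is the lift \eqref{lift}.
This proves (II). A rectifiable path in $\oX$ has a rectifiable projection, of
which it must be the lift \eqref{lift}, so the two have the same length. This
proves (I).
\end{proof}

\begin{proposition}\label{complete}
Let $f:Z\to X$ be a URL-map. If one of $Z$ and $X$ is complete, so is the
other.
\end{proposition}

\begin{proof}
A length space $Y$ is complete if and only if every $1$-Lipschitz map
$[0,1)\to Y$ extends continuously to $[0,1]$. For the ``if'' part, note that a
Cauchy sequence has a subsequence with $d(y_n,y_{n+1})<2^{-n}$ for $n\ge1$,
and join $y_n$ to $y_{n+1}$ by a $1$-Lipschitz path on an interval of length
$2^{-n}$.

Let $X$ be complete and let $\gamma:[0,1)\to Z$ be $1$-Lipschitz. Then
$f\circ\gamma$ extends to a $1$-Lipschitz path on $[0,1]$, whose lift at
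$\gamma(0)$ extends $\gamma$ by uniqueness. Conversely, let $Z$ be complete
and let $c:[0,1)\to X$ be $1$-Lipschitz. The lifts of the paths $c|_{[0,t]}$
at a fixed point of $f^{-1}(c(0))$ fit together to a map $[0,1)\to Z$, which
is $1$-Lipschitz because lifting preserves lengths. Its extension to $[0,1]$
projects to an extension of $c$.
\end{proof}

\begin{proposition}\label{univ}
Let $\pi:T\to X$ and $f:Z\to X$ be URL-maps, where $T$ is an $\R$-tree, and
let $\pi(o)=f(z)$. There is exactly one continuous map $g:T\to Z$ with
$f\circ g=\pi$ and $g(o)=z$, and it is a URL-map.
\end{proposition}

\begin{proof}
For $x\in T$, project the geodesic from $o$ to $x$ by $\pi$ and lift the
result to $Z$ starting at $z$. The endpoint is the only possible value of
$g(x)$, and we take it as the definition. By Lemma \ref{std}(b) the lifts
defining $g(x)$ and $g(y)$ agree until the time $(x|y)$. Their remaining parts
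have total length $d(o,x)+d(o,y)-2(x|y)=d(x,y)$, so $g$ is $1$-Lipschitz.

If $\gamma$ is rectifiable in $T$, then $g\circ\gamma$ is rectifiable and
$L(g\circ\gamma)=L(\pi\circ\gamma)=L(\gamma)$ by (I) for $f$ and $\pi$. Now
let $c$ be a rectifiable path in $Z$ starting at $g(x)$. By uniqueness of
lifts through $f$, a path $\gamma$ starting at $x$ satisfies $g\circ\gamma=c$
if and only if $\pi\circ\gamma=f\circ c$. So (II) for $g$ follows from (II)
for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{tree} and Proposition \ref{url} give existence, and Propositions
\ref{complete} and \ref{univ} give Parts (1) and (2). Given two $\R$-trees
with URL-maps to $X$, choose basepoints over $\ast$. Proposition \ref{univ}
gives basepoint preserving $1$-Lipschitz maps over $X$ in both directions, and
its uniqueness statement shows that both compositions are identities. So these
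maps are isometries.

It remains to prove Part (3). By Proposition \ref{url}, the points of $\oX$
are the $\sim$-classes in $P$, and $\Lambda(X)$ is the group of
$\sim$-classes of loops in $P$. It acts by $[\ell][a]:=[\ell a]$. The action
is isometric because $(\ell a)^{-1}(\ell b)\sim a^{-1}b$, and it is free by
cancellation in the groupoid. It preserves the fibers of $\ophi$ and is
transitive on each, because $b\sim(ba^{-1})a$ when $a$ and $b$ have the same
endpoint. Finally, let $\ophi([a])=x$ and $y\in X$. By \eqref{bounds}, every
point over $y$ is at distance at least $d(x,y)$ from $[a]$, and for each
rectifiable path $c$ from $x$ to $y$ the point $[ac]$ is at distance at most
$L(c)$. Since $X$ is a length space, the distance from $[a]$ to
$\ophi^{\,-1}(y)$ is $d(x,y)$. This holds for every $[a]$ over $x$, and also
with $x$ and $y$ exchanged, so the Hausdorff distance between the fibers is
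$d(x,y)$.
\end{proof}

\section{Weakly Normal Paths}

This section is not needed for Theorem \ref{main}. It shows that the
description of $\oX$ in \cite{BP} can be recovered from Definition \ref{def}.
In the terminology of that paper, a path is \textit{weakly normal} if none of
its restrictions to a nondegenerate interval is a loop null-homotopic in its
own image. A \textit{$\rho$-path} is a weakly normal rectifiable path
parameterized by arclength, here from time $0$.

\begin{corollary}\label{normal}
Each class $[a]\in\oX$ contains exactly one $\rho$-path $r$. It is homotopic
to $a$ in the image of $a$, and $L(r)\le L(a)$. If $[0,m]$ is the largest
initial interval on which two $\rho$-paths $r,r'\in P$ agree, then
$\od(r,r')=L(r)+L(r')-2m$.
\end{corollary}

\begin{proof}
Let $r\in P$ be parameterized by arclength, so that its lift $\overline r$ is
too. If $\overline r(s)=\overline r(t)$, then $r|_{[s,t]}$ is null-homotopic
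in its image by Lemma \ref{std}(c). Conversely, such a null-homotopy gives
$r|_{[0,s]}\sim r|_{[0,t]}$, so $\overline r(s)=\overline r(t)$. Thus $r$ is a
$\rho$-path exactly when $\overline r$ is injective. By Lemma \ref{std}(a)
this means that $\overline r$ is a geodesic, since an arc has no proper
connected subset containing both ends.

Hence the only $\rho$-path in $[a]$ is the projection of the geodesic $\gamma$
from $\ast$ to $[a]$. Its length is $\od(\ast,[a])\le L(a)$. The loop
$\overline a\,\gamma^{-1}$ has the same image as $\overline a$ and contracts
in it, and projecting gives the required homotopy. The distance formula
follows from Lemma \ref{std}(b) and unique lifting.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{std}]
Let $T$ be path connected and satisfy \eqref{four}. Fix any $o\in T$ and write
$|x|:=d(o,x)$. The product $(x|y)$ is continuous, $(x|x)=|x|$, and
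$(x|y)\le\min\{|x|,|y|\}$. Condition \eqref{four} for $x,z,y,o$ reads
\begin{equation}\label{gromov}
(x|y)\ge\min\{(x|z),(z|y)\}.
\end{equation}

Take any path from $o$ to $x$. For $0\le r\le|x|$, let $x_r$ be its first
point with $(x_r|x)=r$, which exists by the intermediate value theorem. We
claim that $|x_r|=r$. This is clear for $r=0$. If $r>0$, every earlier point
$z$ of the path has $(z|x)<r$, and hence $(z|x_r)<r$ by \eqref{gromov}.
Letting $z\to x_r$ gives $|x_r|\le r=(x_r|x)\le|x_r|$, as claimed. It follows
that $d(x_r,x)=|x|-r$.

Define $y_s$ in the same way from any path joining $o$ to $y$. Two
applications of \eqref{gromov} give $(x_r|y_s)\ge\min\{r,(x|y),s\}$, that is,
\begin{equation}\label{est}
d(x_r,y_s)\le r+s-2\min\{r,s,(x|y)\}.
\end{equation}
With $y=x$, this shows that $x_r$ does not depend on the path chosen, and that
$r\mapsto x_r$ is a $1$-Lipschitz path on $[0,|x|]$ from $o$ to $x$, hence a
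geodesic. It lies in every path from $o$ to $x$, so it is the only geodesic.
Thus $T$ is an $\R$-tree and (a) holds.

By \eqref{est}, $x_r=y_r$ for $r\le(x|y)$. Conversely, $x_r=y_r$ implies
$d(x,y)\le|x|+|y|-2r$, that is, $r\le(x|y)$. This proves (b).

Finally, put $h(x,t):=x_{t|x|}$ for $t\in[0,1]$. This map is continuous,
because for $r=t|x|$ and $s=t'|y|$ the right side of \eqref{est} tends to $0$
as $(y,t')\to(x,t)$. It contracts $T$ to $o$ and keeps $o$ fixed. By (a) it
carries the image of any loop at $o$ into itself, which proves (c).
\end{proof}

\end{document}
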